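\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\menos}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
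\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\Gwf}{\mathcal{G}}
\newcommand{\Iwf}{\mathcal{I}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\Qnm}{\dot{\mathbb{Q}}}


\begin{document}

\title[Separating splitting, bounding and almost disjointness]{A short proof that splitting, bounding and almost disjointness can be separated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fischer and Mej\'ia that $\add(\Nwf)<\cov(\Nwf)<\pfrak=\sfrak=\gfrak<\add(\Mwf)=\cof(\Mwf)<\afrak=\rfrak=\non(\Nwf)=\cfrak$ can be forced, with prescribed regular values. The poset is defined outright from one explicit template. The proof needs no preparatory forcing, no book-keeping and no iteration or preservation theorem from the literature.
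\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

The bounding number $\bfrak$ is at most the almost disjointness number $\afrak$, and Baumgartner and Dordal \cite{BD} showed that iterated Hechler forcing puts the splitting number $\sfrak$ below both. It is much harder to keep $\afrak$ above $\bfrak$ while dominating reals are being added. For this purpose Shelah \cite{Sh04} invented \emph{iterations along a template}, which are finite support iterations along ill-founded linear orders, and proved the consistency of $\dfrak<\afrak$. Brendle \cite{Br02,Br05} reworked the method axiomatically. Mej\'ia \cite{Me} extended it to non-definable iterands and obtained $\aleph_1<\sfrak<\bfrak<\afrak$ from a measurable cardinal. Fischer and Mej\'ia \cite{FM} removed the measurable cardinal and controlled several further invariants at the same time. A later revision \cite{Sh21} of Shelah's paper also treats $\aleph_1<\sfrak\leq\bfrak=\dfrak<\afrak$, within his original framework.

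The proof in \cite{FM} starts from the general theory of template iterations and correct diagrams. A preparatory forcing adds witnesses for the small invariants, and a preservation theorem for Shelah's template shows that they survive. Then $\lambda$ many iterations of growing width are built by book-keeping. Each destroys one mad family by an isomorphism-of-names argument, which involves the Erd\H{o}s--Rado theorem and innocuous extensions of templates. We replace these steps by the following four.

First, our conditions are finite sets of clauses, ordered by reverse inclusion. Restriction to a part of the template is then trivial, and the whole iteration theory comes down to one reduction lemma (Lemma~\ref{Reduction}).

Second, at each point of the template we force with \emph{all} the relevant small posets side by side. Nothing has to be enumerated, and the forcing depends on the template alone. Isomorphic pieces of the template therefore give isomorphic posets.

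Third, we use a different template. It has $\mu$ levels, and each level is a row of copies of one \emph{universal} template $U$ of size $\theta$. A part of a name that is spread over many levels can be copied into a single copy of $U$. This lets us read off the ``average'' of a family of names from one name and one elementary submodel. The maps involved are exact isomorphisms, and the average already exists in the given forcing.

Fourth, the small witnesses are Cohen reals added by the forcing itself. An automorphism argument handles $\sfrak$, $\gfrak$, $\rfrak$ and $\non(\Nwf)$ together. The $\Delta$-system argument that gives the ccc also handles $\add(\Nwf)$ and $\cov(\Nwf)$.

We obtain the Main Theorem of \cite{FM}, with its hypothesis $\lambda^{<\lambda}=\lambda$ weakened to $\lambda^{<\theta}=\lambda$.

\begin{mainthm}
Suppose that $\theta_0\leq\theta_1\leq\theta<\mu<\lambda$ are regular uncountable cardinals, $\theta^{<\theta}=\theta$ and $\lambda^{<\theta}=\lambda$. Then some ccc poset forces
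\begin{gather*}
\add(\Nwf)=\theta_0,\qquad\cov(\Nwf)=\theta_1,\qquad\pfrak=\sfrak=\gfrak=\theta,\\
\add(\Mwf)=\cof(\Mwf)=\mu,\qquad\afrak=\non(\Nwf)=\rfrak=\cfrak=\lambda.
\end{gather*}
\end{mainthm}

Several ideas come from earlier work. Templates with ideals as memories, and the averaging of names, are due to Shelah \cite{Sh04}. Our order on sequences, and the insertion of two new entries into a sequence, are adapted from his construction as presented in \cite{Br02,FM}. Lemma~\ref{Reduction} is a version of the completeness theorems of \cite{Sh04,Br02,Br05,Me}, and the use of small posets inside a template follows \cite{Me}. The elementary submodel is used as in the familiar proof of the Erd\H{o}s--Rado theorem. Flipping a Cohen real to show that it splits goes back to Judah and Shelah \cite{JS88}, and automorphisms of an iteration are used to preserve splitting families in \cite{GKMS}. Theorem~\ref{NullPres} is a finite counting form of arguments in \cite{JS90,Br91,Ka}, and the bound on $\gfrak$ is Blass's argument \cite{Bl89}. No result of these papers is assumed. Beyond basic forcing, we rely only on the textbook facts listed in Subsection~\ref{SubSecCard}.

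Section~\ref{SecPre} collects preliminaries. Section~\ref{SecTemp} associates a poset with an arbitrary template, and Section~\ref{SecUniv} defines the template we need. Section~\ref{SecPres} provides the small witnesses. The Main Theorem is proved in Section~\ref{SecMain}, and Section~\ref{SecQ} mentions two questions.

\section{Preliminaries}\label{SecPre}

The cardinals $\theta_0,\theta_1,\theta,\mu,\lambda$ are fixed as in the Main Theorem. A set is \emph{small} if it has size $<\theta$.

\subsection{Classical cardinal invariants}\label{SubSecCard}
We follow the notation of \cite{BJ,Bl10}, where the following facts are proved. All the invariants in the Main Theorem are uncountable and at most $\cfrak$. Moreover $\pfrak\leq\sfrak$, $\pfrak\leq\gfrak$, $\bfrak\leq\afrak$, and
\[\add(\Mwf)=\min\{\bfrak,\cov(\Mwf)\}\leq\max\{\dfrak,\non(\Mwf)\}=\cof(\Mwf).\]
A \emph{slalom} is a function $\psi$ on $\omega$ with $|\psi(m)|\leq m$ for all $m$. It \emph{localizes} $f$ if $f(m)\in\psi(m)$ for all but finitely many $m$. By Bartoszy\'nski's theorem, $\add(\Nwf)$ is the least size of a subset of $\omega^\omega$ whose members are not all localized by one slalom.

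Recall that $\Gwf\subseteq[\omega]^\omega$ is \emph{groupwise dense} if it is downward closed under $\subseteq^*$ and contains a union of infinitely many intervals from each interval partition of $\omega$. The least number of such families with empty intersection is $\gfrak$.

\subsection{Forcing theory}
Our reference for forcing is \cite{Ku}. We write $\Por\lessdot\Qor$ when $\Por$ is a complete suborder of $\Qor$. The small posets we need all have the following form.

\begin{definition}\label{DefAdm}
Let $\kappa<\theta$ be an infinite cardinal. A preorder on $\omega\times\kappa$ is \emph{admissible} if every column $\{n\}\times\kappa$ has these properties:
\begin{enumerate}[(i)]
\item any two of its members have a common lower bound;
\item if $\kappa\geq\theta_0$, then in any nonempty finite list of its members, repetitions allowed, more than half of the terms have a common lower bound;
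\item if $\kappa\geq\theta_1$, then any finitely many of its members have a common lower bound.
\end{enumerate}
\end{definition}

These properties are absolute, as they concern only finite subsets of the preorder.

\begin{lemma}\label{Axiom}
Suppose that for every admissible preorder and every small family of dense subsets of it, some filter meets all members of the family. Then $\add(\Nwf)\geq\theta_0$, $\cov(\Nwf)\geq\theta_1$ and $\pfrak\geq\theta$.
\end{lemma}
\begin{proof}
The hypothesis applies to any poset of size $\leq\kappa$ that is covered by countably many sets with properties (i)--(iii): list these sets, with repetitions, along the columns.

For a filter base of size $\kappa<\theta$, Mathias--Prikry forcing is $\sigma$-centered of size $\kappa$, and meeting $\kappa$ dense sets yields a pseudo-intersection. For $F\subseteq\omega^\omega$ of size $\kappa<\theta_0$, the usual localization forcing with side conditions from $F$ is $\sigma$-linked of size $\kappa$, and meeting $\kappa$ dense sets yields a slalom localizing all of $F$.

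Finally, let $\kappa<\theta_1$ null subsets of $2^\omega$ be given. For each of them and each $n$, choose a closed set of measure $>1-2^{-n}$ disjoint from it. Let $\Qor$ consist of the finite intersections of these closed sets that have positive measure, ordered by inclusion. By the Lebesgue density theorem, $\Qor$ is covered by the sets $\Qor_\sigma$ ($\sigma\in2^{<\omega}$) of conditions with relative measure $>1/2$ in $[\sigma]$. Given $k$ members of $\Qor_\sigma$, the sum of their indicator functions exceeds $k/2$ on a set of positive measure. This gives (i) and (ii). The conditions disjoint from any one of the given null sets form a dense set. A filter meeting these dense sets has nonempty intersection by compactness, so the null sets do not cover $2^\omega$.
\end{proof}

\section{Template iterations}\label{SecTemp}

For a point $x$ of a linear order $L$, put $L_x=\{y\in L:y<x\}$.

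\begin{definition}\label{DefTemp}
A \emph{template} is a linear order $L$ together with a possibly improper ideal $\Iwf_x$ on $L_x$ for each $x\in L$, such that
\begin{enumerate}[(T1)]
\item $\Iwf_x$ contains the finite subsets of $L_x$, and $\Iwf_y\subseteq\Iwf_x$ for $y<x$;
\item no sequence $\la x_n\ra_{n<\omega}$ satisfies $\{x_m:m>n\}\in\Iwf_{x_n}$ for all $n$.
\end{enumerate}
Every $A\subseteq L$ is a template with the ideals $\Iwf_x\cap\mathcal{P}(A)$. An \emph{isomorphism} of templates is a bijection that preserves the order and the ideals in both directions. An \emph{embedding} is an isomorphism onto a subset.
\end{definition}

Fix a template $L$ for the rest of this section. For $A,C\subseteq L$ write $C\prec A$ if $C\subseteq A$ and $C\in\Iwf_x$ for some $x\in A$. This relation is well-founded, since the points $x$ witnessing an infinite descent would violate (T2).

At each point $x$ we shall add a Cohen real $c_x$, a dominating real $d_x$, and generic filters for all admissible preorders named over small members of $\Iwf_x$.

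\begin{definition}\label{DefIt}
We define posets $\Por_A$ for $A\subseteq L$ by recursion on $\prec$. Let $x\in A$, and let $C\in\Iwf_x$ be a small subset of $A$, so that $\Por_C$ is already defined.

A \emph{code over $C$} consists of $C$ and a sequence $f=\la f_m\ra_{m<\omega}$, where $f_m$ maps a maximal antichain of $\Por_C$ into $\omega$. It names a member of $\omega^\omega$ in the obvious way. A set $p$ \emph{certifies} $f(m)\leq k$ if there is $t\in\dom f_m$ with $t\subseteq p$ and $f_m(t)\leq k$.

A \emph{slot at $x$ over $C$} is a tuple $a=(x,C,\kappa,\Qnm,l)$. Here $\kappa<\theta$ is an infinite cardinal, $\Qnm$ is a nice $\Por_C$-name for an admissible preorder on $\omega\times\kappa$, and $l\in\mathbb{Z}$ is a \emph{tag}.\footnote{The tags provide spare copies of each slot. They are used only in Lemma~\ref{Translate}.}

The \emph{clauses at $x$} are the following formal expressions, for all $C$ as above:
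\begin{enumerate}[(a)]
\item $[c_x(m)=i]$ and $[d_x(m)=k]$, where $m,k<\omega$ and $i<2$;
\item \emph{promises} $[d_x\geq f\text{ from }n\text{ on}]$, where $f$ is a code over $C$ and $n<\omega$;
\item \emph{entries} $[w\in H_a]$, where $a$ is a slot at $x$ over $C$ and $w\in\omega\times\kappa$.
\end{enumerate}
The \emph{support} of a clause is $\{x\}$ in case (a), and $C\cup\{x\}$ otherwise. A finite set $p$ of clauses is \emph{valid at $x$} if the following hold.
\begin{enumerate}[(V1)]
\item Its clauses of type (a) at $x$ describe sequences $c^p_x\in2^{<\omega}$ and $d^p_x\in\omega^{<\omega}$, called the \emph{stems} at $x$.
\item If $[d_x\geq f\text{ from }n\text{ on}]\in p$ and $n\leq m<|d^p_x|$, then $p$ certifies $f(m)\leq d^p_x(m)$.
\item If $p$ has an entry in the slot $a=(x,C,\kappa,\Qnm,l)$, then there are $w^p_a\in\omega\times\kappa$ and $t\in\Por_C$ such that $t\subseteq p$ and $t$ forces in $\Por_C$ that $w^p_a$ is a lower bound in $\Qnm$ of $\{w:[w\in H_a]\in p\}$.
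\end{enumerate}
$\Por_A$ consists of the finite sets of such clauses that are valid at every point. A condition $q$ \emph{extends} $p$ if $p\subseteq q$.
\end{definition}

Put $\Por=\Por_L$. Let $\supp p$ be the union of the supports of the clauses of $p$, and let $p\rest A$ be the set of clauses of $p$ whose support is contained in $A$. In particular, $p\rest L_x$ consists of the clauses at points below $x$. We shall use three facts throughout.
\begin{enumerate}[(F1)]
\item $\Por_A=\{p\in\Por:\supp p\subseteq A\}$, and $p\rest A\in\Por_A$ for every $p\in\Por$. Indeed, when a promise or an entry is retained, so are the witnesses $t$ required for it. Hence members of $\Por_A$ that are compatible in $\Por$ are compatible in $\Por_A$.
\item Validity at $x$ does not depend on clauses above $x$, and it persists when clauses below $x$ are added. Hence $o\cup p\in\Por$ whenever $p\in\Por$ and $o\in\Por_{L_x}$ extends $p\rest L_x$.
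\item The definition of $\Por_A$ refers only to the template $A$. So an isomorphism $\varphi:A\to A'$ induces, by recursion on $\prec$, an isomorphism $\Por_A\to\Por_{A'}$ and a map on names, which we also call $\varphi$. This operation respects compositions, identity maps and restrictions to subsets.
\end{enumerate}

Call $r\in\Por_A$ an \emph{$A$-reduction} of $p\in\Por$ if $p\rest A\subseteq r$ and every extension of $r$ in $\Por_A$ is compatible with $p$.

\begin{lemma}\label{Reduction}
For $A,B\subseteq L$, every $p\in\Por_B$ has an $A$-reduction in $\Por_{A\cap B}$.
\end{lemma}
\begin{proof}
We use induction on $B$ along $\prec$, for all $A$ at once. Note first that the statement for $B$ implies:
\begin{itemize}
\item[$(*)_B$] if $C\subseteq B$, then every $p\in\Por_B$ has an extension in $\Por_B$ that contains a member of any given predense subset of $\Por_C$.
\end{itemize}
To see this, extend a $C$-reduction of $p$ within $\Por_C$ so that it contains such a member, and take a common extension with $p$.

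Now let $p\in\Por_B$ be nonempty, and let $x$ be the largest point at which it has a clause. Put $E=L_x\cap\supp p$, $D=A\cap E$ and $p'=p\rest L_x\in\Por_E$. The set $E$ is small and belongs to $\Iwf_x$ by (T1). So $E\prec B$, and $p'$ has an $A$-reduction $r'\in\Por_D$.

Suppose that $x\notin A$. If $q\in\Por_A$ extends $r'$, then $q\rest L_x$ and $p'$ have a common extension $o\in\Por_{L_x}$. Since $q$ has no clause at $x$ and $p$ has none above $x$, the set $o\cup p\cup q$ is a condition by (F2). Thus $r'$ is an $A$-reduction of $p$.

Suppose that $x\in A$. Let $F$ be the finite set of codes in the promises of $p$ at $x$. We shall replace them by one code over $D$. Start with $\Gamma_{-1}=\{r'\}$ and $p_{-1,r'}=p'$. For $m<\omega$ choose an antichain $\Gamma_m\subseteq\Por_D$, maximal below $r'$, and for each $t\in\Gamma_m$ a condition $p_{m,t}\in\Por_E$ and a number $g_m(t)$, such that
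\begin{enumerate}[(i)]
\item $t$ is an $A$-reduction of $p_{m,t}$;
\item $t$ extends some $s\in\Gamma_{m-1}$, and $p_{m,t}$ extends $p_{m-1,s}$;
\item $p_{m,t}$ certifies $f(m)\leq g_m(t)$ for all $f\in F$.
\end{enumerate}
This is possible because suitable $t$ are dense below each $s\in\Gamma_{m-1}$. Indeed, any extension $s'\in\Por_D$ of $s$ is compatible with $p_{m-1,s}$. By $(*)_E$, the two have a common extension in $\Por_E$ that contains a member of $\dom f_m$ for each $f\in F$. By the induction hypothesis this extension has an $A$-reduction $t\in\Por_D$, and $t$ contains $s'$.

Extend each $g_m$ by zeros to a maximal antichain of $\Por_D$. The added conditions are incompatible with $r'$. We obtain a code $g$ over $D\in\Iwf_x$. Put $n=|d^p_x|$ and
\[r=r'\cup(p\rest A)\cup\{[d_x\geq g\text{ from }n\text{ on}]\}.\]
The new promise demands nothing of the stem, so $r\in\Por_{A\cap B}$ by (F2).

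Let $q\in\Por_A$ extend $r$, and put $n'=|d^q_x|$. We claim that some extension $p''\in\Por_E$ of $p'$ is compatible with $q\rest L_x$ and certifies $f(m)\leq d^q_x(m)$ for all $f\in F$ and $n\leq m<n'$. If $n'=n$, take $p''=p'$. Otherwise, for $n\leq m<n'$, (V2) gives $t_m\in\dom g_m$ with $t_m\subseteq q$ and $g_m(t_m)\leq d^q_x(m)$. Since $r'\subseteq q$, we have $t_m\in\Gamma_m$. The $t_m$ are pairwise compatible, so they form a chain by (ii). By (i)--(iii), $p''=p_{n'-1,t_{n'-1}}$ is as claimed.

Let $o\in\Por_{L_x}$ extend $p''$ and $q\rest L_x$. By (F2), $o\cup p\cup q$ is valid at all points other than $x$. At $x$ its stems are those of $q$. The promises of $q$ are certified by $q$, and those of $p$ are certified by $p$ for $m<n$ and by $p''$ for $n\leq m<n'$. A slot at $x$ over a subset of $A$ has the same entries as in $q$, because $p\rest A\subseteq q$. Any other slot at $x$ has the same entries as in $p$. So $o\cup p\cup q$ is a condition, and $r$ is an $A$-reduction of $p$.
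\end{proof}

\begin{corollary}\label{Complete}
$\Por_A\lessdot\Por$ for every $A\subseteq L$. If $C\subseteq L_x$, then any condition can be extended, by adding only clauses below $x$, so as to contain a member of a given predense subset of $\Por_C$.
\end{corollary}
\begin{proof}
Use (F1) and $(*)_L$ for the first statement, and (F2) and $(*)_{L_x}$ for the second.
\end{proof}

For a $\Por$-generic $G$, write $G_A=G\cap\Por_A$. Let $c_x$ and $d_x$ be the unions of the stems at $x$ of the members of $G$, and let $H_a=\{w:[w\in H_a]\in\bigcup G\}$.

\begin{lemma}\label{Generics}
Let $C\in\Iwf_x$ be small. Then $c_x$ is Cohen over $V[G_C]$, $d_x$ is dominating over $V[G_C]$, and every admissible preorder in $V[G_C]$ has a $V[G_C]$-generic filter in $V[G]$.
\end{lemma}
\begin{proof}
We use Corollary~\ref{Complete} three times. The stem $c^p_x$ can be lengthened freely. So, given a $\Por_C$-name for a dense subset of $2^{<\omega}$, we can extend $p$ below $x$ to decide a member of it extending $c^p_x$, and then make this member the stem.

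To lengthen $d^p_x$, extend $p$ below $x$ to certify bounds on the next values of the finitely many promised codes, and append a large enough number. Any code over $C$ can be promised from $|d^p_x|$ on. By (V2), $d_x$ dominates the real it names.

An admissible preorder in $V[G_C]$ is the value of the name $\Qnm$ in some slot $a$ at $x$ over $C$. By (V3), $H_a$ is centered. Given $p$ and a $\Por_C$-name for a dense subset of $\Qnm$, extend $p$ below $x$ to decide a member $w$ of this set, lying below $w^p_a$ if $p$ has entries in $a$. Then add the entry $[w\in H_a]$. Thus $H_a$ meets all dense sets in $V[G_C]$, and so generates a generic filter.
\end{proof}

We turn to chain conditions. Fix a choice of the bounds $w^p_a$. Let $\dom p$ be the finite set consisting of the points at which $p$ has a clause and the slots in which it has an entry. For a regular uncountable $\chi$, call a family of conditions $p_i$ \emph{$\chi$-uniform with root $R$} if
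\begin{itemize}
\item the sets $\dom p_i$ form a $\Delta$-system with root $R$,
\item the stems at each point of $R$ do not depend on $i$, and
\item for each slot $a=(y,C,\kappa,\Qnm,l)\in R$, the bounds $w^{p_i}_a$ lie in one column, and coincide if $\kappa<\chi$.
\end{itemize}
By the $\Delta$-system lemma, every family of $\chi$ conditions has a $\chi$-uniform subfamily of size $\chi$.

\begin{lemma}\label{Amalgam}
Let $\la p_i\ra_{i<k}$ be a finite $\chi$-uniform family with root $R$.
\begin{enumerate}[(a)]
\item If $k=2$, the two conditions are compatible. Hence every $\Por_A$ is ccc.
\item If $\chi=\theta_0$, at least $k/2^{|R|}$ of the conditions have a common extension.
\item If $\chi=\theta_1$, all of them have a common extension.
\end{enumerate}
\end{lemma}
\begin{proof}
Go in increasing order through the points $y$ at which some $p_i$ has a clause. On reaching $y$ we have a set $Y\subseteq k$ and a condition $o\in\Por_{L_y}$ containing $p_i\rest L_y$ for all $i\in Y$. At the start $Y=k$ and $o=\emptyset$.

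Treat the slots $a=(y,C,\kappa,\Qnm,l)\in R$ one at a time. By uniformity and admissibility, $\Por_C$ forces that the $w^{p_i}_a$ ($i\in Y$) have a common lower bound in cases (a) and (c), and that at least half of them do in case (b). Extend $o$ in $\Por_{L_y}$ to contain a member of $\Por_C$ deciding such a set of indices and a lower bound. Replace $Y$ by this set.

Then add to $o$ the clauses at $y$ of all $p_i$ with $i\in Y$. The result is valid at $y$. Those $p_i$ that have clauses at $y$ have the same stems there, so (V1) and (V2) hold. A slot outside $R$ receives entries from at most one $p_i$, and for a slot in $R$ over $C$ the condition $o\rest C$ witnesses (V3).

At the end, $o$ extends $p_i$ for all $i\in Y$. The set $Y$ shrinks only in case (b), at most $|R|$ times, and each time by at most one half.
\end{proof}

\begin{lemma}\label{Supports}
\begin{enumerate}[(a)]
\item Every $\Por$-name for a subset of a small ground model set is equivalent to a nice $\Por_C$-name for some small $C$.
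\item $|\Por_A|\leq(|A|+\theta)^{<\theta}$. In particular, $|\Por_C|\leq\theta$ for small $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the ccc, a nice name as in (a) involves fewer than $\theta$ conditions, and each of these has small support. For (b), use induction on $\prec$. If $C\prec A$ is small, then $|\Por_C|\leq\theta$. By the ccc and $\theta^{<\theta}=\theta$, there are at most $\theta$ codes over $C$, and at most $\theta$ slots over $C$ at any one point.
\end{proof}

\section{A template with universal blocks}\label{SecUniv}

The \emph{sum} of a linearly ordered family of disjoint templates is their ordered sum, with the following ideals. Let $x$ lie in the summand $S$. A set $B$ of points below $x$ belongs to $\Iwf_x$ iff it meets only finitely many summands and $B\cap S$ belongs to the ideal of $x$ in $S$. Clearly (T1) holds. A counterexample to (T2) would be decreasing and would meet only finitely many summands, so a tail of it would be a counterexample in one summand. Thus the sum is a template, and each summand embeds into it.

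Call a template \emph{light} if it is small and each of its ideals is generated by a small family. Call it \emph{locally light} if all its small subsets are light. Light templates are locally light. A sum of locally light templates is locally light too: in a small subset, the ideal of $x$ is generated by the traces of the earlier summands together with the generators from the summand of $x$.

\begin{lemma}\label{Universal}
There is a locally light template $U$ of size at most $\theta$ into which every light template embeds.
\end{lemma}
\begin{proof}
Up to isomorphism, a light template is described by a member of $H(\theta)$, and $|H(\theta)|=\theta^{<\theta}=\theta$. Let $U$ be the sum, in any order, of one light template of each isomorphism type.
\end{proof}

\begin{definition}\label{DefL}
Let $T$ be the set of eventually zero sequences $t\in\lambda^\omega$ with $t(0)<\mu$. Order $T$ lexicographically with alternating directions: if $s$ and $t$ first differ at $n$, then $s<t$ iff either $n$ is even and $s(n)<t(n)$, or $n$ is odd and $s(n)>t(n)$.

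Let $L=T\times U$, ordered lexicographically. The sets $\{t\}\times U$ are the \emph{blocks}, and $(t,u)$ lies on \emph{level} $t(0)$. We regard each block as a copy of the template $U$, and each level as the sum of its blocks. A set $B\subseteq L_x$ belongs to $\Iwf_x$ iff its part on the level of $x$ belongs to the ideal of $x$ in that level.
\end{definition}

So a point remembers all lower levels at once, but only finitely many blocks of its own level at a time.

\begin{lemma}\label{LTemp}
$L$ is a locally light template of size $\lambda$.
\end{lemma}
\begin{proof}
(T1) is clear. (T2) holds because a decreasing sequence is eventually on one level. The levels are locally light, and the lower levels together contribute just one more generator to each ideal.
\end{proof}

From now on $L$ is this template and $\Por=\Por_L$.

\section{Preservation properties}\label{SecPres}

Partition $\omega$ into consecutive intervals $J_m$ with $|J_m|=m$. For $x\in L$, the set
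\[N_x=\{y\in2^\omega:y\rest J_m=c_x\rest J_m\text{ for infinitely many }m\}\]
is null by the Borel--Cantelli lemma. We identify $c_x$ with a subset of $\omega$ when convenient. Addition in $2^\omega$ is coordinatewise modulo $2$.

\begin{lemma}\label{Translate}
Let $p\in\Por$ and $x\in L$, and let $z_0,\dots,z_{k-1}\in2^\omega$ vanish below $|c^p_x|$. There are automorphisms $\pi_i$ of $\Por$ such that $\pi_i$ fixes $\Por_{L\menos\{x\}}$ pointwise, $\pi_i(\dot c_x)$ is a name for $c_x+z_i$, and $\bigcup_{i<k}\pi_i(p)$ is a condition.
\end{lemma}
\begin{proof}
Choose an integer $K$ greater than the distance between any two tags of slots in $\dom p$. Define $\pi_i$ on each $\Por_A$ by recursion on $\prec$, clause by clause:
\begin{itemize}
\item replace $[c_x(m)=b]$ by $[c_x(m)=b+z_i(m)]$;
\item apply $\pi_i$ to the codes and names occurring in promises and slots;
\item add $iK$ to the tag of the slot in every entry whose support contains $x$.
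\end{itemize}
By induction this is an automorphism of each $\Por_A$. It preserves supports and fixes every clause whose support omits $x$.

All the $\pi_i(p)$ have the same stems, so their union satisfies (V1) and (V2). Consider a slot with entries in the union. If their support omits $x$, they are exactly the entries of $p$ in that slot, and the witness for (V3) in $p$ is fixed by every $\pi_i$. Otherwise, by the choice of $K$, they come from only one $\pi_i(p)$. So (V3) holds as well.
\end{proof}

\begin{theorem}\label{SplitPres}
For each $x\in L$, the real $c_x$ splits every infinite subset of $\omega$ in $V[G_{L\menos\{x\}}]$, and $N_x$ contains every member of $2^\omega$ in that model.
\end{theorem}
\begin{proof}
Let $\dot y$ be a $\Por_{L\menos\{x\}}$-name. It is fixed by the automorphisms of Lemma~\ref{Translate}.

Suppose that $p$ forces that $\dot y$ is infinite and that $c_x$ has the constant value $b$ on $\dot y\menos n$. We may assume $n\geq|c^p_x|$. Apply the lemma with $z_0=0$ and with $z_1$ the indicator function of $\omega\menos n$. The resulting condition forces both $c_x$ and $c_x+z_1$ to have the value $b$ on the nonempty set $\dot y\menos n$, which is absurd.

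Suppose that $p$ forces $\dot y\in2^\omega$ and $\dot y\rest J_m\neq c_x\rest J_m$ for all $m\geq n$. Take $m\geq n$ such that $J_m$ lies above $|c^p_x|$, and let the $z_i$ list all members of $2^\omega$ that vanish outside $J_m$. The resulting condition forces $\dot y\rest J_m$ to differ from every member of $2^{J_m}$, which is again absurd.
\end{proof}

\begin{theorem}\label{NullPres}
Let $X\subseteq L$ be in the ground model.
\begin{enumerate}[(a)]
\item If $|X|=\theta_0$, then no slalom in $V[G]$ localizes all the functions $m\mapsto c_x\rest J_m$ with $x\in X$.
\item If $|X|=\theta_1$, then the sets $N_x$ with $x\in X$ cover $2^\omega$ in $V[G]$.
\end{enumerate}
\end{theorem}
\begin{proof}
If either statement fails, there are a condition $p$ and a name $\dot\psi$ such that $p$ forces, for each $x\in X$, that $c_x\rest J_m\in\dot\psi(m)$ for almost all $m$. In case (a), $p$ also forces $|\dot\psi(m)|\leq m$ for all $m$. In case (b) it forces $|\dot\psi(m)|<2^m$ for all $m$, since for an uncovered real $y$ we can take $\psi(m)=2^{J_m}\menos\{y\rest J_m\}$.

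For $x\in X$ choose $n_x$ and an extension $p_x$ of $p$ such that $x\in\dom p_x$ and $p_x$ forces $c_x\rest J_m\in\dot\psi(m)$ for all $m\geq n_x$. Shrink $X$, keeping its size, so that the $p_x$ are $|X|$-uniform with a root $R$ disjoint from $X$, and so that $n_x=n$ and $|c^{p_x}_x|=\ell$ are constant.

Take $m\geq n$ such that $J_m$ lies above $\ell$ and $2^{m-|R|}>m$. Pick $2^m$ points $x\in X$, and lengthen the stems $c^{p_x}_x$ so that their restrictions to $J_m$ are pairwise different. These $2^m$ conditions are still uniform, because the points are outside $R$. By Lemma~\ref{Amalgam}, some extension of $p$ forces $|\dot\psi(m)|\geq2^{m-|R|}>m$ in case (a), and $|\dot\psi(m)|\geq2^m$ in case (b). This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{SecMain}

The shape of the template is used for the following lemma.

\begin{mainlemma}
Let $\nu$ be a cardinal with $\theta<\nu<\lambda$. Suppose that $\Por$ forces $\la\dot a_\epsilon\ra_{\epsilon<\nu}$ to be a sequence of pairwise almost disjoint infinite subsets of $\omega$. Then there is a name $\dot a$ for an infinite subset of $\omega$ that is forced to be almost disjoint from every $\dot a_\epsilon$.
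\end{mainlemma}
\begin{proof}
We may assume that $\dot a_\epsilon$ is a nice $\Por_{C_\epsilon}$-name with $C_\epsilon$ small. Let $X_\epsilon$ be the small set consisting of $0$ and all ordinals $t(n)$ with $(t,u)\in C_\epsilon$ and $n<\omega$.

Let $h$ be the transitive collapse of $X_\epsilon$. The map $(t,u)\mapsto(h\circ t,u)$ preserves the order, the $U$-coordinate, and whether two points share a level or a block. So it embeds the template $C_\epsilon$ into $(T\cap\theta^\omega)\times U$, a set of size $\theta$. By Lemma~\ref{Supports}(b), there are at most $\theta$ possibilities for the image of the pair $(C_\epsilon,\dot a_\epsilon)$. Hence this image is constant on some $W\subseteq\nu$ of size $\theta^+$.

For a large regular $\Theta$, fix an elementary submodel $M$ of $H(\Theta)$ of size $\theta$ that is closed under sequences of length $<\theta$ and contains $\lambda$, $W$ and $\la X_\epsilon\ra_{\epsilon<\nu}$. Then $\theta\subseteq M$, so small members of $M$ are subsets of $M$. Fix $\eta\in W\menos M$. For $\alpha\in W$, let $h_\alpha:X_\eta\to X_\alpha$ be the increasing bijection. By the choice of $W$,
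\[j_\alpha(t,u)=(h_\alpha\circ t,u)\]
defines an isomorphism $j_\alpha:C_\eta\to C_\alpha$ that sends $\dot a_\eta$ to $\dot a_\alpha$. Since $\lambda$ is regular, we can also fix $\beta<\lambda$ above all members of $\bigcup_{\epsilon<\nu}X_\epsilon$.

We now move $C_\eta$ to a new position. For $\xi\in\lambda\menos M$ put $\xi^-=\sup(M\cap\xi)\leq\xi$. The set $M\cap\xi$ has no maximum, so $\xi^-\notin M$. By the closure of $M$, the cofinality of $\xi^-$ is at least $\theta$. For $t\in T$, put $t^*=t$ if all values of $t$ are in $M$. Otherwise let $n$ be least with $t(n)\notin M$, and put
\[t^*=\la t(0),\dots,t(n-1),\ t(n)^-,\ \beta,\ t(n),t(n+1),\dots\ra\in T.\]
The map $t\mapsto t^*$ is strictly increasing. Indeed, the map on $\lambda$ that fixes the members of $M$ and sends every other $\xi$ to $\xi^-$ is nondecreasing, and it identifies two ordinals only if both are outside $M$. So if $s$ and $t$ first differ at $m$, then $s^*$ and $t^*$ first differ at $m$ or at $m+2$, and in the same direction.

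For $\delta<\mu$ let
\[D_\delta=\{(t,u)\in C_\eta:t(0)\notin M\text{ and }t(0)^-=\delta\}.\]
By Lemmas~\ref{Universal} and~\ref{LTemp} there is an embedding $i_\delta:D_\delta\to U$. Define $e:C_\eta\to L$ by
\[e(t,u)=\begin{cases}
(t^*,u)&\text{if }t(0)\in M,\\
(\la\delta,\beta,0,0,\dots\ra,\ i_\delta(t,u))&\text{if }(t,u)\in D_\delta.
\end{cases}\]
A nonempty $D_\delta$ consists exactly of the points $(t,u)\in C_\eta$ with $t^*(0)=\delta$. Hence $e$ is strictly increasing too.

\begin{clm}
For every $\epsilon<\nu$ there is $\alpha\in W\menos\{\epsilon\}$ such that $\varphi=(j_\alpha\circ e^{-1})\cup\mathrm{id}_{C_\epsilon}$ is an isomorphism from the template $Z=e[C_\eta]\cup C_\epsilon$ onto $Z'=C_\alpha\cup C_\epsilon$.
\end{clm}
\begin{proof}
\emph{The choice of $\alpha$.} For $\xi\in X_\eta\menos M$, choose $\rho_\xi\in M\cap\xi$ above all members of the small set $X_\epsilon\cap\xi^-$, and let $\sigma_\xi$ be the least ordinal of $M$ above $\xi$. Consider these demands on $\alpha\in W$:
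\begin{itemize}
\item $h_\alpha(\xi)=\xi$ for $\xi\in X_\eta\cap M$;
\item $\rho_\xi<h_\alpha(\xi)<\sigma_\xi$ for $\xi\in X_\eta\menos M$;
\item $\alpha\neq\epsilon$, in case $\epsilon\in M$.
\end{itemize}
Stated in terms of the increasing enumeration of $X_\alpha$, they involve only a small sequence of parameters from $M$, and this sequence belongs to $M$. They hold for $\eta$, so by elementarity they hold for some $\alpha\in M$. Then $\alpha\neq\epsilon$ in any case, and $X_\alpha\subseteq M$. Write $h=h_\alpha$ and $j=j_\alpha$. Since $M\cap\sigma_\xi=M\cap\xi$, we get
\begin{equation}\label{gap}
h(\xi)<\xi^-\quad\text{and}\quad X_\epsilon\cap[h(\xi),\xi^-)=\emptyset\qquad\text{for }\xi\in X_\eta\menos M.
\end{equation}

\emph{The order.} Let $x=(t,u)\in C_\eta$ and $y=(s,v)\in C_\epsilon$. If all values of $t$ are in $M$, then $e(x)=x=j(x)$. Otherwise let $n$ be least with $\xi=t(n)\notin M$. The $T$-coordinates of $e(x)$ and $j(x)$ begin with
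\[(t\rest n)^\frown\la\xi^-,\beta\ra\qquad\text{and}\qquad(t\rest n)^\frown\la h(\xi)\ra,\]
respectively. We check that $s$ differs from both and lies on the same side of both. This is clear if $s\rest n\neq t\rest n$, so assume $s\rest n=t\rest n$. If $s(n)\neq\xi^-$, it follows from \eqref{gap}. If $s(n)=\xi^-$, then $s(n)>h(\xi)$ while $s(n+1)<\beta$. These two comparisons have the same outcome in $T$, because $n$ and $n+1$ have opposite parity. As $e$ and $j$ are strictly increasing, $\varphi$ is a well-defined order isomorphism.

\emph{The ideals.} Call the points of the sets $e[D_\delta]$ \emph{merged}. We have three facts.
\begin{enumerate}[(1)]
\item On the unmerged points of $Z$, the map $\varphi$ preserves the level and the $U$-coordinate. By the previous paragraph and the injectivity of $t\mapsto t^*$ and $t\mapsto h\circ t$, two such points share a block iff their images do.
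\item $e[D_\delta]$ lies in one block. By the choice of $\beta$, this block precedes all other points of $Z$ on level $\delta$.
\item The levels met by $j[D_\delta]$ contain no other points of $Z'$, by \eqref{gap} and the injectivity of $h$.
\end{enumerate}
Let $z\in Z$ and $B\subseteq Z\cap L_z$. Recall that membership of $B$ in $\Iwf_z$ depends only on the part of $B$ on the level of $z$.

Suppose that $z\in e[D_\delta]$. By (2), $B\in\Iwf_z$ iff $B\cap e[D_\delta]\in\Iwf_z$. By (3), $\varphi[B]\in\Iwf_{\varphi(z)}$ iff $\varphi[B]\cap j[D_\delta]\in\Iwf_{\varphi(z)}$. These are equivalent, because $i_\delta$ and $j$ are embeddings.

Suppose that $z$ is unmerged and lies on level $\gamma$. By (1) and (3), $\varphi$ maps the unmerged points of $Z$ on level $\gamma$ onto the points of $Z'$ on level $\gamma$, block by block and keeping $U$-coordinates. The merged points on level $\gamma$, if there are any, lie in one further block, which is not the block of $z$. One further block does not affect whether $B$ meets finitely many blocks of that level. So again $B\in\Iwf_z$ iff $\varphi[B]\in\Iwf_{\varphi(z)}$.
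\end{proof}

Any instance of the claim shows that $e=\varphi^{-1}\circ j_\alpha$ is an embedding. So we can define $\dot a=e(\dot a_\eta)$ by (F3). Given $\epsilon<\nu$, take $\alpha$ and $\varphi$ as in the claim. The isomorphism $\varphi:\Por_Z\to\Por_{Z'}$ sends $\dot a$ to $\dot a_\alpha$ and fixes $\dot a_\epsilon$. Since $\Por_{Z'}\lessdot\Por$ and $\alpha\neq\epsilon$, the poset $\Por_{Z'}$ forces that $\dot a_\alpha$ is infinite and almost disjoint from $\dot a_\epsilon$. Therefore $\Por_Z$, and with it $\Por$, forces the same of $\dot a$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemmas~\ref{Amalgam} and~\ref{Supports}, $\Por$ is ccc and has size at most $\lambda^{<\theta}=\lambda$. So it preserves cofinalities and forces $\cfrak\leq\lambda$. We work in $V[G]$, where every real lies in $V[G_C]$ for some small $C\subseteq L$ from $V$.

\medskip\noindent
\emph{The invariants of category.} For $\alpha<\mu$ pick a point $x_\alpha$ on level $\alpha$. Every set of points on lower levels belongs to $\Iwf_{x_\alpha}$. As $\mu>\theta$ is regular, the supports $C$ of fewer than $\mu$ reals all lie below some level $\alpha$. By Lemma~\ref{Generics}, any family of fewer than $\mu$ functions is dominated by one $d_{x_\alpha}$, and any family of fewer than $\mu$ meager sets is avoided by one $c_{x_\alpha}$. Hence $\bfrak,\cov(\Mwf)\geq\mu$ and $\dfrak,\non(\Mwf)\leq\mu$. It follows that $\add(\Mwf)=\cof(\Mwf)=\mu$.

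\medskip\noindent
\emph{Lower bounds for the small invariants.} By Lemma~\ref{Supports}(a), an admissible preorder and a small family of dense subsets of it lie in one model $V[G_C]$ with $C$ small. Such a $C$ belongs to some $\Iwf_{x_\alpha}$. Lemmas~\ref{Generics} and~\ref{Axiom} give $\add(\Nwf)\geq\theta_0$, $\cov(\Nwf)\geq\theta_1$ and $\pfrak\geq\theta$.

\medskip\noindent
\emph{Upper bounds for the small invariants.} Theorem~\ref{NullPres} gives $\add(\Nwf)\leq\theta_0$ and $\cov(\Nwf)\leq\theta_1$. Choose in $V$ distinct points $z_\xi\in L$ for $\xi<\theta$, and put
\[V_\xi=V[G_{L\menos\{z_\zeta\,:\,\xi\leq\zeta<\theta\}}].\]
These models increase with $\xi$, and every real belongs to one of them. By Theorem~\ref{SplitPres}, $c_{z_\xi}$ splits all infinite subsets of $\omega$ in $V_\xi$. So $\sfrak\leq\theta$.

Let $\Gwf_\xi$ be the family of infinite subsets of $\omega$ that almost contain no infinite set from $V_\xi$. These families are downward closed under $\subseteq^*$ and have empty intersection. Given $\xi$ and an interval partition $\la K_n\ra_{n<\omega}$, take $\zeta\geq\xi$ such that the partition is in $V_\zeta$. Then $y=\bigcup\{K_n:n\in c_{z_\zeta}\}$ belongs to $\Gwf_\xi$. For if an infinite $w\in V_\xi$ were almost contained in $y$, then $c_{z_\zeta}$ would not split the infinite set $\{n:w\cap K_n\neq\emptyset\}\in V_\zeta$. So each $\Gwf_\xi$ is groupwise dense, and $\gfrak\leq\theta$. Altogether $\pfrak=\sfrak=\gfrak=\theta$.

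\medskip\noindent
\emph{The large invariants.} The supports of fewer than $\lambda$ reals omit some $x\in L$, so all these reals belong to $V[G_{L\menos\{x\}}]$. By Theorem~\ref{SplitPres}, $\rfrak\geq\lambda$ and $\non(\Nwf)\geq\lambda$. In particular, $\Por$ forces $\cfrak=\lambda$.

Finally, $\afrak\geq\bfrak\geq\mu>\theta$. Consider an almost disjoint family of size $\nu$, where $\theta<\nu<\lambda$. Since $\Por$ forces $\cfrak>\nu$, it forces that such families exist. So by the maximal principle the given family is enumerated by names that satisfy the hypothesis of the Main Lemma. Hence it is not maximal, and $\afrak=\lambda$.
\end{proof}

\section{Questions}\label{SecQ}

Fischer and Mej\'ia \cite{FM} ask whether their result extends to singular values of $\afrak$. In the proof above, the regularity of $\lambda$ serves only to choose $\beta$ in the Main Lemma.

\begin{question}
Can the order $T$ be modified so that the same proof works for singular $\lambda=\lambda^{<\theta}$?
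\end{question}

Our poset forces $\sfrak\leq\theta$, while the Main Lemma applies only to families of size greater than $\theta$. The gap between $\theta$ and $\mu$ cannot be closed in general: according to a recent preprint \cite{PG}, $\dfrak=\aleph_1$ implies $\afrak=\aleph_1$. For larger values, one of the problems listed in \cite{FM} suggests the following.

\begin{question}
Does some variant of the present construction force $\aleph_1<\sfrak=\bfrak<\afrak$ without large cardinals?
\end{question}

\end{document}
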